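# How Far Can Born–Infeld Gravity Keep a Galaxy Rotation Curve Flat?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eddington–Born–Infeld gravity was proposed as a common origin for dark matter and dark energy. We study its static, spherically symmetric configurations without any expansion and prove that none has an asymptotically flat rotation curve. Exact solutions do exist whose curves stay flat over a number of decades of order $1/v^2$. A regular galactic halo, however, cannot keep its curve flat outside the baryons over a factor 40 in radius.

## 1 Introduction

Dark matter and dark energy are known only through their gravitational effects. The first is invoked because orbital speeds in galaxies stay nearly constant well outside the visible matter. The second is invoked because the cosmic expansion accelerates.

One may therefore try to change gravity instead of adding particles [1,2]. The proposal of Bañados [3] addresses both problems with a single Born–Infeld term. It is equivalent to a theory of two metrics [4], and its cosmology was examined in [5]. It should be distinguished from the later "Eddington-inspired" theory, whose halos were studied with ordinary dark matter in [6].

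The galactic side of the proposal has remained unsettled. Asymptotically flat curves were obtained in [3] at first order in $1/l^2$, where $l$ is the new length scale. Lubo [7] showed that this approximation fails beyond a radius $r_\star$ with $\ln r_\star\sim1/v^2$, and asked what happens at higher orders. The current version of [3] also reports a sign error, found by A. Reisenegger, which invalidates the first-order solution, and it leaves the problem open. Static bigravity solutions have been explored numerically for other interactions [8], but we know of no exact treatment of this question.

In this note we work with the full equations and prove three results.

1. If circular orbits exist at all large radii, then $v^2=O(1/r)$. This holds for all couplings and whatever lies at the centre.
2. Exact exterior solutions can nevertheless have a flat curve over a range $\ln(r_2/r_1)\propto 1/v^2$, which is the scale found in [7].
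3. Such long flat parts cannot surround a regular galaxy. Under the conditions stated in Theorem 3, $r_2<40\,r_1$, independently of the speed and of the baryon distribution.

## 2 The model

We set the speed of light to one. The action of [3] is
$$
I=\frac1{16\pi G}\int d^4x\Big[\sqrt{|g|}\,R+\frac{2}{\alpha l^2}\sqrt{|g_{\mu\nu}-l^2K_{\mu\nu}|}\Big]+I_m(\psi,g).
$$
Here $K_{\mu\nu}$ is the Ricci tensor of an independent connection. On shell this is the Levi-Civita connection of a second metric $q_{\mu\nu}$, and
$$
G_{\mu\nu}=-\frac1{l^2}\sqrt{\frac qg}\;g_{\mu\rho}q^{\rho\sigma}g_{\sigma\nu}+8\pi G\,T^m_{\mu\nu},\qquad
K_{\mu\nu}=\frac{g_{\mu\nu}+\alpha q_{\mu\nu}}{l^2}. \tag{1}
$$
De Sitter space is a solution with $\Lambda=1/[(1-\alpha)l^2]$. The range used for cosmology in [3] is $0<\alpha<1$, where $l$ exceeds about 3 Gpc.

The first equation determines $\sqrt{|q|}\,q^{\mu\nu}$, and hence $q_{\mu\nu}$, from $g_{\mu\nu}$ and the matter. If these are static and spherically symmetric, $q_{\mu\nu}$ is therefore static, spherically symmetric and diagonal. As in [3,7], we take it to be Lorentzian with $\partial_t$ timelike.

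## 3 The galactic rotation curves

### 3.1 The exact equations

Write
$$
g=-N^2dt^2+ds^2+r^2d\Omega^2,\qquad q=-M^2dt^2+b^2ds^2+k^2d\Omega^2,
$$
with $N,M,b,k>0$ and $a=M/N$. Subscripts $s$ denote derivatives. We take $r_s>0$ and put $h=r_s^2=1-2m/r$. A prime denotes $d/d\ln r$. The speed of a circular orbit, measured by a static observer, is given by $v^2=N'/N$.

By (1), the new field acts as a fluid with density $\rho$ and pressures $p_r,p_t$. We use the positive dimensionless quantities
$$
\varepsilon=8\pi Gr^2\rho=\frac{k^2b}{al^2},\qquad
\tau=-8\pi Gr^2p_r=\frac{k^2a}{bl^2},\qquad
\theta=-8\pi Gr^2p_t=\frac{r^2ab}{l^2}.
$$
Let $\varepsilon_b$ and $\pi_b$ be $8\pi Gr^2$ times the baryonic density and radial pressure. The Einstein equations for $g$ and the conservation of the dark fluid give
$$
h'=1-h-\varepsilon-\varepsilon_b,\qquad h(1+2v^2)=1-\tau+\pi_b,\qquad \tau'=(\varepsilon-\tau)v^2+2\theta. \tag{2}
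$$

Define
$$
S=N\tau,\qquad P=\varepsilon\tau=\frac{k^4}{l^4},\qquad E=\frac{M^2k^2}{l^4}=\frac{N^2\tau\theta}{r^2},
$$
$$
Q=N^2P-S^2=N^2\tau(\varepsilon-\tau),\qquad \omega=1-\frac{r^2+\alpha k^2}{l^2}.
$$
We also use the harmonic radial coordinate of $q$, a standard device [9]. It is given by $dx=ds/S$, and a dot denotes $d/dx$. With $d\sigma=b\,ds$, one has $d/dx=(Mk^2/l^2)\,d/d\sigma$.

The independent curvature components of $q$ are
$$
K^t{}_t=-\frac{(k^2M_\sigma)_\sigma}{Mk^2},\qquad
K^\varphi{}_\varphi=\frac{1-(Mkk_\sigma)_\sigma/M}{k^2},\qquad
K^\sigma{}_\sigma-\tfrac12K^\mu{}_\mu=\frac{k_\sigma^2-1}{k^2}+\frac{2M_\sigma k_\sigma}{Mk}.
$$
In terms of $J=\dot k/k$ and $U=\dot M/M$, the second equation in (1) becomes
$$
\dot J=\omega E,\qquad \dot U=-\frac{N^2P+\alpha k^2E}{l^2},\qquad \dot E=2(J+U)E, \tag{3}
$$
$$
\omega E=J^2+2JU+\frac{Q}{2l^2}. \tag{4}
$$
The last equation in (2) gives
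$$
\dot S=PNN_s+2rr_sE,\qquad \dot Q=4N^2PJ-2E\,\frac{d(r^2)}{dx}. \tag{5}
$$

Equations (3) and (5) show that the constraint (4) is preserved. Conversely, a vacuum solution of (2)–(4) with $N,h,\tau,k,E>0$ defines $M=l^2\sqrt E/k$ and $b=Mk^2/(l^2S)$, and it solves (1). The angular equation for $g$ follows from the Bianchi identity.

Outside the baryons, the Einstein equations also give
$$
\frac{d}{dx}(r^2N_s)=\frac Q2-r^2E,\qquad
\frac{d}{dx}\frac{\sqrt h}{N}=-\frac{Q}{2N^2r},\qquad
\Big(N_s+\frac{Nr_s}{r}\Big)_s=-\frac{N(h+\theta)}{r^2}. \tag{6}
$$

### 3.2 The asymptotic region

**Theorem 1.** *Let $\alpha$ and $l$ be arbitrary. Suppose that a solution exists for all $r\ge r_1$, with no baryons and with $v^2\ge0$ there. Then $rv^2$ has a finite limit as $r\to\infty$. Moreover, $N$ has a finite limit and $h$ tends to a value in $(0,1)$.*

*Proof.* Set $s=x=0$ at $r_1$. The letters $c,C$ denote positive constants.

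*Step 1: growth.* Equation (2) gives $\tau<1$ and $h<1$, so $r\le r_1+s$. By (5), $S$ increases. The last equation in (6) shows that $N_s$ is bounded. Hence
$$
\dot s=S<N\le C(1+s).
$$
It follows that $x\to\infty$ as $r\to\infty$, and that $r$, $N$ and $S$ are $O(e^{Cx})$.

*Step 2: $J\ge0$ at large $r$.* We first show that no point has $r>l$, $J<0$ and $\omega<0$ together.

These inequalities would persist outwards. Indeed, $J$ decreases while $\omega<0$. For $\alpha\ge0$, $\omega$ is negative for all $r>l$, and for $\alpha<0$ it decreases while $J<0$. Thus $J\le-c$ from that point on, and $Q$ decreases by (5).

As long as $Q\ge0$ we have $\dot Q\le4S^2J\le-c$. So $Q$ eventually stays below a negative constant. The first equation in (6) then drives $r^2N_s$ to $-\infty$, contrary to $v^2\ge0$.

If $J$ were negative for all $r>l$, then $k$ would be bounded and $\omega$ would become negative, which has just been excluded. So $J\ge0$ at some $r>l$. It cannot become negative later, since that would require a point with $J<0$ and $\dot J=\omega E<0$.

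*Step 3: decay of $Q$.* By Step 2, $P$ is eventually nondecreasing. We have $\varepsilon=P/\tau>P$, while (2) gives $\int\varepsilon\,dr\le r+C$. Hence $P$ tends to a limit $P_\infty\in(0,1]$, and $\omega\to-\infty$.

Therefore $J$ eventually decreases. Its limit is zero because $\ln k$ is bounded. Since $\dot J\le-E$ at large $x$, the integral $\int E\,dx$ converges. The equation for $U$ now gives
$$
-Ce^{Cx}\le U\le C-cx .
$$
Call a function *negligible* if it is $O(e^{-cx^2})$. By (3), $E$ is negligible, and so is $J=\int_x^\infty|\omega|E\,dx$. The constraint (4) then shows that $Q$ is negligible.

*Step 4: conclusion.* By (6), $\sqrt h/N$ tends to a limit $\lambda\ge0$, with a negligible remainder. If $\lambda=0$, then $\dot r=SN(\sqrt h/N)$ is negligible and $r$ is bounded, a contradiction.

So $\lambda>0$. Since $h<1$, the nondecreasing function $N$ is bounded, and $h$ has a positive limit. By (6), $r^2N_s$ converges, and so does
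$$
rv^2=\frac{r^2N_s}{N\sqrt h}.
$$
Finally, $\varepsilon-\tau=Q/(NS)\to0$. Thus $\tau\to\sqrt{P_\infty}$ and $h\to1-\sqrt{P_\infty}<1$. ∎

If gravity stays attractive out to infinity, the curve therefore falls at least as fast as Kepler's. The geometry has a solid angle deficit, as for Letelier's cloud of strings [10].

### 3.3 Long flat curves

Theorem 1 does not say where a flat part must end. It can end very far away.

**Theorem 2.** *Fix any $\alpha$, $l$ and $r_1>0$. Let $0<\delta\le1/10$, $0<w_0\le1/2$ and $0<v_0^2\le\delta/6$. There is an exact vacuum solution of (1) on*
$$
r_1\le r\le r_1\exp\Big(\frac{\delta w_0}{10v_0^2}\Big)
$$
*with*
$$
|v^2/v_0^2-1|<\delta,\qquad |v'/v|<\delta,\qquad \tau,\theta<2w_0\varepsilon .
$$

*Proof.* First consider the vacuum equations (2) with $\theta=0$ and $P$ constant. In the variables $V=v^2$, $D=(\varepsilon-\tau)/(2h)$ and $w=\tau/\varepsilon$, they read
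$$
V'=D(1+V)-V(1+2V),\qquad D'=D\big[2D-(3+1/w)V\big],\qquad w'=2(1-w)V .
$$
The original variables are recovered from $1/h=1+2V+2Dw/(1-w)$ and $\tau=2hDw/(1-w)$.

Start at $r_1$ with $V=D=V_0\equiv v_0^2$, $w=w_0$ and $N=1$. As long as $V$ and $D$ lie within $\delta V_0$ of $V_0$, we have
$$
w_0\le w\le w_0(1+0.22\,\delta),\qquad |D'|\le5V_0^2/w_0
$$
on the stated interval. Hence $|D-V_0|\le\delta V_0/2$. Also
$$
(V-V_0)'=-(V-V_0)+(D-V_0)+V(D-2V),\qquad |V(D-2V)|\le\delta V_0/4 .
$$
This gives $|V-V_0|\le3\delta V_0/4$ and $|V'|\le3\delta V_0/2$. The bounds therefore persist, and this limiting solution satisfies the required inequalities strictly. It has $Q>0$.

We now construct a true solution. Keep the same $N,h,\tau,k$ at $r_1$, and set $J=\mu$ and $E=\mu^2$ there, with $\mu>0$ small. Solving (4) gives
$$
U(r_1)=-\frac{Q(r_1)}{4l^2\mu}+O(\mu).
$$
Fix a compact neighbourhood of the limiting trajectory of $(N,h,\tau,k)$ in which these variables are positive. While the solution stays in it and $J+U<0$, equation (3) gives
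$$
0<E\le\mu^2,\qquad J=O(\mu),\qquad U=U(r_1)+O(1).
$$
So $J+U<0$ persists when $\mu$ is small.

The equations for $(N,h,\tau,k)$ then differ from the limiting ones by terms of order $\mu$. By Gronwall's inequality, the solution exists on the whole interval and converges to the limiting one in $C^1$ as $\mu\to0$. Also $\theta=O(\mu^2)$. Any sufficiently small $\mu$ proves the claim. ∎

For example, take $v_0=200$ km/s, $\delta=1/20$ and $w_0=1/200$. The curve is then flat over 24 decades, and the pressures are below one percent of the density.

The limiting relation $\varepsilon\tau=\text{const}$ is the Carter–Vilenkin equation of state of wiggly strings [11]. Strings have been proposed before as a source of flat curves [12]. Here this behaviour emerges from (1).

### 3.4 Regular halos

We now ask whether a long flat part can have a regular interior. We say that a solution on $r_0<r\le r_2$ has a *regular interior* if the following hold.

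- The inner boundary is either a centre ($r_0=0$, $h\to1$, $N\to N_0>0$) or a horizon ($r_0>0$, $h\to0$, $N\to0$).
- Near it, $a$, $b$ and $k/r$ stay between positive constants, and $k_s$ is bounded.
- Everywhere, $v^2\ge0$, $\varepsilon_b\ge0$ and $\varepsilon_b+\pi_b\ge0$.

The second condition holds if both metrics extend smoothly, because $a^2$, $b^2$ and $k^2/r^2$ are the eigenvalues of $g^{-1}q$ (compare [13]). It implies that $S,E,J,Q\to0$ at the boundary. By (2), $m$ is positive and increasing, so $h<1$.

**Theorem 3.** *Let $0<\alpha\le1$ and $r_2\le l/20$. Consider a solution with a regular interior. Suppose that on $[r_1,r_2]$ there are no baryons and*
$$
v>0,\qquad |v'/v|\le1/20,\qquad \varepsilon\le10^{-3}.
$$
*Suppose also that one of the following holds.*

*(a) The inner boundary is a centre, $N_0\ge0.99\,N(r_2)$, $h\ge0.99$ throughout, and $r\le vl$ on $[r_1,r_2]$.*

*(b) On $[r_1,r_2]$ one has $\tau,\theta\le\varepsilon/100$.*

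*Then $r_2<40\,r_1$.*

Case (a) describes a weak-field galaxy and assumes nothing about the dark equation of state. For $v=200$ km/s and $l\geq 3$ Gpc, the length $vl$ is at least about 2 Mpc. Case (b) describes a cold halo and allows any strong-field interior, including a black hole.

We need one lemma. Put
$$
\xi=\frac{k'}k=\frac{rJ}{\sqrt h\,S},\qquad u=\frac UJ,\qquad \chi=\frac{hE}{J^2},
$$
so that $\theta=\chi\xi^2\tau$.

**Lemma.** *Let $\alpha>0$. Suppose that the interior is regular, and that $Q>0$ and $\omega\ge0.99$ at $r_2$. Then $J$ is positive and increasing, and $\omega\ge0.99$ throughout. If $k_0$ is the boundary value of $k$ and $\zeta=(k_0/k)^{0.99}$, then*
$$
\xi\ge\frac{\varepsilon-\tau}{4(1-h)},\qquad
u\le\frac{\zeta}{2(1-\zeta)},\qquad
\chi\le\frac1{0.99(1-\zeta)},\qquad
\frac{k_0^4}{k^4}\le\frac\tau\varepsilon . \tag{7}
$$

*Proof.* By (3) and (4), $Q=2l^2\dot J$ at any zero of $J$. Consider a maximal interval on which $J<0$. At its left end $Q\le0$, and inside it $Q$ decreases strictly by (5). So $Q<0$ at its right end. That end can be neither a zero of $J$, where $\dot J\ge0$, nor $r_2$.

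Hence $J\ge0$ everywhere. It follows that $\omega$ decreases, so $\omega\ge0.99$ and $\dot J>0$.

*First inequality.* Where $Q>0$, equation (2) gives
$$
\Big(\ln\frac N{\sqrt h}\Big)'=\frac{\varepsilon-\tau+\varepsilon_b+\pi_b}{2h}>0 .
$$
Together with (5), this yields $\frac{d}{dr}(Q\sqrt h/N)\le4\varepsilon J$. Integrate from the last zero of $Q$, or from the boundary, where $Q\sqrt h/N\to0$. Since $J$ increases and $\int\varepsilon\,dr\le2m$, we obtain $Q\sqrt h/N\le8mJ$. This is the first inequality, which is trivial where $Q\le0$.

*Second inequality.* Only a point with $U=U_*>0$ needs attention. Since $U$ decreases, $U\ge U_*$ at all smaller radii, and $E$ increases there. Then (5) gives $Q\ge-2r^2E$. Since $\omega+r^2/l^2\le1$, equation (4) gives $E\ge J^2+2JU_*$. Thus
$$
\frac{dJ}{d\ln k}\ge0.99\,(J+2U_*).
$$
Integration from the boundary gives $J+2U_*\ge2U_*/\zeta$, as required. At a centre $\zeta=0$, so no such point exists.

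*Third inequality.* Using the second inequality and the fact that $\omega$ decreases,
$$
\frac{d\,[(1-\zeta)E]}{d\ln k}=\big[2(1-\zeta)(1+u)+0.99\,\zeta\big]E\le2E\le\frac{d(J^2/\omega)}{d\ln k}.
$$
Both $(1-\zeta)E$ and $J^2/\omega$ vanish at the boundary. Hence $J^2\ge(1-\zeta)\omega E$.

*Fourth inequality.* By (5), $d(S^2)\ge P\,d(N^2)\ge(k_0/l)^4\,d(N^2)$. The product $k_0N$ vanishes at either type of boundary. Hence $\tau^2\ge(k_0/l)^4$, and we divide by $P=\varepsilon\tau$. ∎

*Proof of Theorem 3.* All pointwise estimates below are made on $[r_1,r_2]$.

*Step 1: consequences of flatness.* Put
$$
\beta=2v'/v\in[-0.1,0.1],\qquad \nu=\min(1,1+\beta),\qquad \Delta=\varepsilon-\tau-2\theta .
$$
Differentiating the middle equation in (2) and using the other two gives
$$
(\varepsilon-\tau)(1+v^2)=2hv^2(1+\beta+2v^2)+2\theta. \tag{8}
$$
Hence $\varepsilon-\tau\ge2hv^2(1+\beta)>0$. Since $1-h=\tau+2hv^2$, it follows that $\varepsilon\ge\nu(1-h)$. Therefore $1-h<1.12\times10^{-3}$ and $v^2<6\times10^{-4}$.

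Equation (8) also reads $\Delta=v^2[2h(1+\beta+2v^2)-(\varepsilon-\tau)]$, so
$$
0.898\le\frac{\Delta}{2v^2}\le1.102. \tag{9}
$$
Finally, $Q>0$ and $\omega\ge1-1/400-\sqrt{\varepsilon\tau}>0.99$. The lemma applies.

*Step 2: the evolution of $\Delta$.* Write $t=\tau'/\tau$. The definitions and (3) give
$$
\frac{\varepsilon'}\varepsilon=4\xi-t,\qquad \frac{\theta'}\theta=2+2(1+u)\xi-2v^2-t .
$$
Combining these with (2) and $\theta=\chi\xi^2\tau$, we find
$$
\Delta'=(4\xi-t-2v^2)\Delta+4\xi B,\qquad B=\tau\big[1-\chi+\chi(1-\xi)^2\big]-\theta u. \tag{10}
$$
We claim that in both cases
$$
\xi\ge0.245\,\nu,\qquad u\le0.24,\qquad \chi\le1.49,\qquad B\ge-0.01\,\Delta. \tag{11}
$$

*Case (b).* The last inequality in (7) gives $\zeta\le10^{-0.495}<0.32$. The first three bounds in (11) then follow from (7) and $\varepsilon-\tau\ge0.99\,\nu(1-h)$. Since $\Delta\ge0.97\,\varepsilon$,
$$
B\ge-0.49\,\tau-0.24\,\theta\ge-0.01\,\Delta .
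$$

*Case (a).* Here $\zeta=0$ and $u\le0$. Integrate $dP/dr=4\varepsilon J/(N\sqrt h)$ from the centre. The function $J$ increases, and $N\sqrt h$ at any smaller radius is at least $0.98$ times its value at $r$. Hence $P\le8mJ/(0.98\,N\sqrt h)$, which gives
$$
\xi\ge\frac{0.98\,\varepsilon}{4(1-h)}\ge0.245\,\nu .
$$
Next, $M$ is nonincreasing and $\alpha\le1$, so
$$
J^2=\frac1{l^4}\int\omega M^2\,d(k^2)\ge E\Big(1-\frac{r^2}{l^2}-\frac{\sqrt{\varepsilon\tau}}2\Big). \tag{12}
$$
With $r\le vl$ this gives $\chi<1.002$. If $\xi\ge1.2$, then $B\ge0$ at once.

If $\xi<1.2$, then $\theta\le1.5\,\tau$, so $\varepsilon\le4\tau+\Delta$. Consequently $\sqrt{\varepsilon\tau}\le\varepsilon/4+\tau\le2\tau+\Delta/4$. By (9),
$$
\frac{r^2}{l^2}+\frac{\sqrt{\varepsilon\tau}}2\le v^2+\tau+\frac\Delta8\le\tau+2hv^2=1-h .
$$
Now (12) gives $\chi\le1$, and again $B\ge0$. This proves (11).

*Step 3: a bound on $\eta=\chi\xi$.* We have $\eta=\theta/(\tau\xi)$ and $J'/J=\omega\eta/h$. Differentiation gives
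$$
\frac{\eta'}\eta=1+2(1+u)\xi-t-\frac{\omega\eta}h-\frac{\varepsilon-\tau}{2h}
\le1-0.99\,\eta+2\xi(1+u-\eta),
$$
where we used $t\ge2\theta/\tau=2\eta\xi$. Thus $(1/\eta)'\ge0.99-1/\eta$ whenever $\eta\ge5/4$. It follows that
$$
1/\eta\ge\min\{4/5,\;0.99(1-r_1/r)\}.
$$
In particular, $\eta\le5/4$ for $r\ge7r_1$.

*Step 4: the contradiction.* Suppose that $r_2\ge40r_1$. By (2),
$$
t=\frac{\Delta v^2}{\tau}+2(1+v^2)\eta\xi .
$$
Equations (10) and (11) therefore give
$$
\Big(\ln\frac\Delta{v^2}\Big)'\ge F-\beta-2v^2-\frac{\Delta v^2}\tau,\qquad F=\xi(3.96-2.002\,\eta).
$$

Let $r\ge7r_1$. If $\xi\ge0.6$, Step 3 gives $F>0.87$. If $\xi\le0.6$, then $F\ge\xi(3.96-3\xi)$, which is increasing in $\xi$. By (11) this exceeds $0.79$ for $\beta\ge0$ and $0.72$ for $\beta<0$. In all cases $F-\beta-2v^2\ge0.68$.

Define
$$
\Gamma(r)=\int_{r_1}^r\Delta v^2\,d\ln r .
$$
Since $\tau'\ge\Delta v^2$, we have $\Gamma\le\tau$ and $\Delta v^2/\tau\le\Gamma'/\Gamma$. Hence, between $7r_1$ and $40r_1$, the quantity $\Gamma\Delta/v^2$ grows by a factor of at least
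$$
(40/7)^{0.68}>3.27 .
$$

On the other hand, (9) shows that $\Delta/v^2$ changes by a factor of at most $1.228$. Using (9) again, together with $|(\ln v^4)'|\le1/5$,
$$
\frac{\Gamma(40r_1)}{\Gamma(7r_1)}\le1+1.228\,\frac{40^{1/5}-7^{1/5}}{7^{1/5}-1}<2.59 .
$$
The total growth is thus less than $1.228\times2.59<3.19$, a contradiction. ∎

## 4 Conclusions

The question raised in [7] has a definite answer. No static, spherically symmetric solution of (1) has an asymptotically flat rotation curve, so no higher-order correction can restore that claim. If the solution extends to infinity with attractive gravity, the curve falls at least as fast as Kepler's.

The breakdown of perturbation theory does not by itself rule out flat curves of galactic size. The exact theory contains flat parts whose logarithmic length is of order $1/v^2$, like that of $r_\star$. The obstruction to these comes from the interior. Regular halos obey a bound that does not involve $v$. In particular, for $0<\alpha\le1$ and galactic $r_1$, the 24-decade example of Section 3.3 cannot be given a regular interior, with either a centre or a black hole.

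These results have limits.

- The constant 40 has not been optimized, and Theorem 3 does not exclude fits over a shorter range.
- Theorem 3 does not cover halos that have both appreciable pressures and a strong-field interior.
- The solutions of Theorem 2 have a strongly curved second metric, and we have not examined their stability.
- We have used the action of [3,7], without the additional cosmological constant favoured in [5]. A positive constant $\Lambda_0$ would replace $\tau$ by $\tau+\Lambda_0r^2$ in the middle equation of (2). It would then forbid circular orbits beyond $\Lambda_0^{-1/2}$, so it cannot give asymptotically flat curves either.

Time-dependent and nonspherical halos remain open.

## References

[1] M. Milgrom, Astrophys. J. **270**, 365 (1983).

[2] J. D. Bekenstein, Phys. Rev. D **70**, 083509 (2004).

[3] M. Bañados, Phys. Rev. D **77**, 123534 (2008), arXiv:0801.4103. See the note opening Section 4 of the revised arXiv version.

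[4] M. Bañados, A. Gomberoff, D. C. Rodrigues and C. Skordis, Phys. Rev. D **79**, 063515 (2009), arXiv:0811.1270.

[5] M. Bañados, P. G. Ferreira and C. Skordis, *Eddington-Born-Infeld gravity and the large scale structure of the Universe*, arXiv:0811.1272.

[6] T. Harko, F. S. N. Lobo, M. K. Mak and S. V. Sushkov, *Dark matter density profile and galactic metric in Eddington-inspired Born-Infeld gravity*, arXiv:1305.0820.

[7] M. Lubo, *Can Born Infeld Gravity Explain Galaxy Rotation Curves?*, arXiv preprint (April 2008).

[8] M. S. Volkov, *Hairy black holes in the ghost-free bigravity theory*, arXiv:1202.6682.

[9] K. A. Bronnikov, Acta Phys. Polon. B **4**, 251 (1973).

[10] P. S. Letelier, Phys. Rev. D **20**, 1294 (1979).

[11] B. Carter, Phys. Rev. D **41**, 3869 (1990); A. Vilenkin, Phys. Rev. D **41**, 3038 (1990).

[12] H. H. Soleng, arXiv:gr-qc/9412053; S. Alexander, arXiv:hep-th/0702212.

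[13] C. Deffayet and T. Jacobson, Class. Quantum Grav. **29**, 065009 (2012).
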